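\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\yoneda}{\mathbf{y}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\ext}{\mathtt{ext}}

\begin{document}

\title{Classifiers for arbitrary h-propositions in cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swan proved that a classifier for double negation stable propositions in the metatheory gives one in cubical sets. We extend this to all codiscrete h-propositions, remove the extensionality hypothesis, and prove the converse. We then show that a classifier for \emph{all} h-propositions forces the metatheory to have a generic proof and decidable equality on every set. When the cofibrations are the decidable monomorphisms, these two conditions are also sufficient. This holds for cartesian cubical sets with no further assumption, and for all the usual cube categories with diagonals if the metatheory has effective quotients.
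\end{abstract}
\maketitle

\section{Introduction}

A cubical set model of homotopy type theory \cite{cchm,op,abchfl} is built inside a metatheory, and one can ask whether it inherits a classifier for propositions from that metatheory. The difficulty is that the propositions of the model need not be monomorphisms. They are the \emph{h-propositions}: fibrations \(P\to Y\) equipped with a path between any two elements of a fibre. Swan \cite[Theorem 4.3]{swan} showed that an extensional classifier for \(\neg\neg\)-stable propositions in the metatheory does give a classifier for \(\neg\neg\)-stable h-propositions in cubical sets. His proof depends on the fact that these h-propositions are equivalent to monomorphisms.

For arbitrary h-propositions over a constructive metatheory, the results we know of are negative. Uemura \cite{uemura} refuted propositional resizing for the impredicative universe of cubical assemblies, and asked about the predicative universes. Swan refuted several collection principles, and with them resizing, assuming Brouwer's continuity principle in the metatheory (\cite{swantalk}, see also \cite[Section 1.1.2]{dejong}). The closest work to ours is his abstract \cite{swanabstract}. It announces that a classifier for all h-propositions gives a \emph{generic proof} in the metatheory, and that cubical assemblies have no such classifier although assemblies have a generic proof. This is in contrast with Menni's theorem \cite{menni} that a locally cartesian closed category has a generic proof exactly when its exact completion is a topos.

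We will identify the missing condition: it is decidable equality. A classifier for all h-propositions implies that every set in the metatheory has decidable equality (Theorem~\ref{thm:necessary}). Conversely, a generic proof and decidable equality suffice to construct one (Theorem~\ref{thm:main}). For the converse we take all decidable monomorphisms as cofibrations, and we need either effective quotients or a finiteness property of the cube category, which cartesian cubes have. No choice is used.

Before that we show how far Swan's theorem extends without decidable equality. It holds, as an equivalence and with no extensionality hypothesis, for classes of \emph{codiscrete} h-propositions, which need not be equivalent to monomorphisms (Theorem~\ref{thm:transfer}). Both classifier theorems of \cite{swan} are special cases, and the class of all codiscrete h-propositions has a classifier exactly when there is a generic proof.

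\section{Review of cubical sets}

As in \cite{swan}, the metatheory is extensional type theory with propositional truncation, including natural numbers and disjoint finite coproducts. We call its types \emph{sets}. Quotients and universes are not assumed. A statement about all sets, or all cubical sets, is a scheme whose witnesses are given by terms. Since a family can be replaced by its disjoint union, such schemes also apply in the presence of parameters.

The cube category \(\square\) is a Lawvere theory with objects \([n]=I^n\) and finite, enumerated hom-sets, in which \(I\) has exactly two points \(0,1\). This covers cartesian cubes, cubes with one or two connections, and De Morgan and Boolean cubes. Put \(\II=\yoneda I\), and let \(V_n=\{0,1\}^n\) be the set of \emph{vertices} \([0]\to[n]\). For a cubical set \(X\), we write \(xs\) for the restriction of a cube \(x\in X_n\) along \(s:[m]\to[n]\). Elements of \(X_0\) and \(X_1\) are \emph{points} and \emph{edges}. The constant cubical set on \(Z\) is \(\Delta Z\). For \(X\to Y\) we write \(X(y)\) for the fibre over a cube \(y\), and \(\Gamma X\) for the family of sets \((X(y))_{y\in Y_0}\).

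Given \(X\) and \(Z\) over \(Y\), a \emph{lift} of \(Z\) to \(X\) is a map \(Z\to X\) over \(Y\). If each lifts to the other they are \emph{logically equivalent}, written \(X\Leftrightarrow Z\). We use the same notation for families of sets.

A subobject is \emph{decidable} if it is so in each dimension. The \emph{cofibrations} are classified by a subobject of the cubical set of decidable sieves. They are closed under finite unions and include the endpoints of \(\II\). A \emph{fibration} is a map with a composition operation from \(r\) to \(s\), in either of the usual senses:
\begin{enumerate}
\item \((r,s)\) is \((0,1)\) or \((1,0)\), and \(I\) has both connections \cite{cchm,op};
\item \(r,s:\II\) are arbitrary, \(r=s\) is a cofibration, and composition is the identity when \(r=s\) \cite{abchfl}.
\end{enumerate}
By these references, fibrations model type theory with \(\Sigma\), \(\Pi\), path and identity types. The following description of h-propositions is essentially standard.

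\begin{lem}\label{lem:hprop}
A map \(P\to Y\) can be made into an h-proposition if and only if it has the following two properties.
\begin{enumerate}
\item[(Tr)] For \(H:Z\times\II\to Y\) and \(r,s:Z\to\II\), if \(H\langle1,r\rangle\) lifts to \(P\) then so does \(H\langle1,s\rangle\).
\item[(Ext)] If \(Z\to Y\) lifts to \(P\) and \(Z'\subseteq Z\) is a cofibration, then every lift of \(Z'\) extends to \(Z\).
\end{enumerate}
\end{lem}

\begin{proof}
Each property has a universal instance, and so amounts to a natural operation. The first gives \(\tr(\gamma,r,s,x):P(\gamma s)\) for \(\gamma:\II\to Y\) and \(x:P(\gamma r)\). The second gives \(\ext(x,\varphi,u):P(y)\) extending \(u\), for \(x:P(y)\) and a partial element \(u\) of \(P(y)\) defined on a cofibration \(\varphi\).

Every fibration has \(\tr\); in case (1), use connections to pass from \(r\) to \(0\) and then to \(s\). For an h-proposition, we get \(\ext\) by composing along the path from \(x\) to \(u\). Conversely, a composition problem with base \(x\) and partial path \(u\) on \(\varphi\) is solved by
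\[
\ext\bigl(\tr(\gamma,r,s,x),\ \varphi\vee(r=s),\ [u(s),x]\bigr),
\]
and \(i\mapsto\ext(x,(i=0)\vee(i=1),[x,x'])\) is a path from \(x\) to \(x'\).
\end{proof}

\noindent
Note that (Tr) is invariant under logical equivalence.

\begin{defi}
A \emph{weak classifier} for a class of h-propositions is a member \(\El\to\Omega\) of the class such that every member is logically equivalent to a pullback of \(\El\). It is a \emph{classifier} if also \(\Omega\) is fibrant and there is a term of type \(\prod_{a,b:\Omega}(\El\,a\leftrightarrow\El\,b)\to\operatorname{Path}(a,b)\).
\end{defi}

\noindent
By \cite[Theorem 7.2.2]{hottbook}, the base of a classifier is an h-set and \(\El\) is univalent.

\begin{lem}\label{lem:criterion}
A weak classifier \(\El\to\Omega\) is a classifier if it has the following property.
\begin{enumerate}
\item[(U)] Let \(Z'\subseteq Z\) be a cofibration, and let \(\chi:Z\to\Omega\) and \(\chi':Z'\to\Omega\) satisfy \(\chi'^*\El\Leftrightarrow\chi^*\El\) over \(Z'\). Then \(\chi'\) extends to some \(\chi'':Z\to\Omega\) with \(\chi''^*\El\Leftrightarrow\chi^*\El\).
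\end{enumerate}
\end{lem}

\begin{proof}
Consider the universal composition problem for \(\Omega\), with base \(\chi:Z\to\Omega\) and partial path \(u\) defined on \(W\subseteq Z\). Put \(Z'=W\cup(r=s)\) and \(\chi'=[u(s),\chi]\). Composition in \(\El\) along \(u\) gives a logical equivalence over \(W\) which is the identity where \(r=s\), and so gives one over \(Z'\). Now \(\chi''\) solves the problem.

For the second condition, apply (U) with \(Z=\bigl(\sum_{a,b}\El\,a\leftrightarrow\El\,b\bigr)\times\II\), with \(\chi=a\), and with \(\chi'=[a,b]\) on the two ends.
\end{proof}

\section{Codiscrete h-propositions}

We start from Uemura's codiscrete presheaves \cite{uemura}, which are also used in \cite[Theorem 2.6]{swan}. For a family of sets \(S\) indexed by \(Y_0\), define \(\nabla_YS\to Y\) by
\[
(\nabla_YS)(y)=\prod_{v\in V_n}S_{yv}\qquad(y\in Y_n).
\]
A lift of \(Z\to Y\) to \(\nabla_YS\) is the same as a section of \(S\) over \(Z_0\). The construction commutes with pullback, and \(\Gamma\nabla_YS\cong S\). Call \(S\) \emph{invariant} if each edge \(e\) of \(Y\) comes with a logical equivalence \(S_{e0}\Leftrightarrow S_{e1}\). By (Tr), \(\Gamma X\) is invariant for every fibration \(X\).

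\begin{lem}\label{lem:nabla}
If \(S\) is invariant then \(\nabla_YS\) is an h-proposition.
\end{lem}

\begin{proof}
For (Tr), at a point \(z\) we have \(r(z),s(z)\in\{0,1\}\). Use the identity if they agree, and otherwise the equivalence for the edge \(H(z,-)\). For (Ext), \(Z'_0\) is decidable in \(Z_0\). Use the partial section on \(Z'_0\) and the total one on its complement.
\end{proof}

\begin{defi}
An h-proposition \(P\to Y\) is \emph{codiscrete} if \(P\Leftrightarrow\nabla_Y\Gamma P\).

A member \(\theta=(\Theta_\lambda)_{\lambda\in\Lambda}\) of a class of families of sets is \emph{generic} if every member is logically equivalent to a reindexing of \(\theta\). A \emph{generic proof} \cite{menni} is a generic member of the class of all families. We write \(\Theta=\sum_\lambda\Theta_\lambda\).
\end{defi}

\noindent
The sets \(\Theta_\lambda\) need not be propositions, and the reindexing need not be unique.

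\begin{thm}\label{thm:transfer}
Let \(\mathcal K\) be a class of families of sets, closed under reindexing and logical equivalence. Let \(\widehat{\mathcal K}\) be the class of codiscrete h-propositions \(P\) with \(\Gamma P\in\mathcal K\). The following are equivalent.
\begin{enumerate}
\item \(\mathcal K\) has a generic member.
\item \(\widehat{\mathcal K}\) has a classifier.
\item \(\widehat{\mathcal K}\) has a weak classifier.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose \(\theta\) is generic. Let an \(n\)-cube of \(\Omega_\theta\) consist of a function \(\lambda:V_n\to\Lambda\) and, for every \(e:[1]\to[n]\), a logical equivalence \(\Theta_{\lambda(e0)}\Leftrightarrow\Theta_{\lambda(e1)}\). No equations are imposed, and restriction is by precomposition. Thus a map \(\chi:Z\to\Omega_\theta\) is a function \(\lambda:Z_0\to\Lambda\) together with a witness that \(\lambda^*\theta\) is invariant. Applying Lemma~\ref{lem:nabla} to the identity map gives an h-proposition \(\El\to\Omega_\theta\) in \(\widehat{\mathcal K}\), with \(\chi^*\El\cong\nabla_Z\lambda^*\theta\) for all \(\chi\).

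Given \(P\to Y\) in \(\widehat{\mathcal K}\), take \(\lambda\) with \(\Gamma P\Leftrightarrow\lambda^*\theta\). Since \(\Gamma P\) is invariant, so is \(\lambda^*\theta\). We obtain \(\chi:Y\to\Omega_\theta\) with \(\chi^*\El\Leftrightarrow\nabla_Y\Gamma P\Leftrightarrow P\).

We check (U). Let \(\lambda,\lambda'\) be the functions underlying \(\chi,\chi'\). Define \(\lambda''\) to be \(\lambda'\) on \(Z'_0\) and \(\lambda\) elsewhere. The hypothesis of (U) gives \(\Theta_{\lambda''(z)}\Leftrightarrow\Theta_{\lambda(z)}\) for every point \(z\). To an edge in \(Z'\), assign the equivalence given by \(\chi'\). To any other edge, assign the equivalence given by \(\chi\), composed with those at its two ends. This defines \(\chi''\), and proves (2).

Clearly (2) implies (3). Suppose \(\El\) is a weak classifier and \(S\in\mathcal K\) is indexed by \(Z\). Then \(\nabla_{\Delta Z}S\in\widehat{\mathcal K}\), so it is logically equivalent to a pullback of \(\El\). Applying \(\Gamma\) shows that \(\Gamma\El\) is generic.
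\end{proof}

\begin{cor}\label{cor:transfer}
\mbox{}
\begin{enumerate}
\item The codiscrete h-propositions have a classifier if and only if there is a generic proof.
\item The \(\neg\neg\)-stable h-propositions have a classifier if and only if the families of \(\neg\neg\)-stable propositions have a generic member.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take \(\mathcal K\) to be all families. For (2), take the families \(S\) with \(S\Leftrightarrow\neg\neg S\). We show that \(\widehat{\mathcal K}\) consists of the \(\neg\neg\)-stable h-propositions.

A cube lifts to a monic fibration as soon as one of its vertices does \cite[Lemma 3.7]{swan}, so monic fibrations are codiscrete. For any h-proposition \(P\), the map \(\neg\neg P\to Y\) is a monic fibration and \(\Gamma\neg\neg P\cong\neg\neg\Gamma P\) \cite[Lemmas 4.1 and 4.2]{swan}. Hence stable h-propositions lie in \(\widehat{\mathcal K}\). Conversely, for \(P\in\widehat{\mathcal K}\) we have maps \(\neg\neg P\to\nabla_Y\neg\neg\Gamma P\to\nabla_Y\Gamma P\to P\).
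\end{proof}

\noindent
If \(\theta\) is an extensional family of propositions then \(\Omega_\theta\cong\Delta\Lambda\), and we recover \cite[Theorem 4.3]{swan}. We can also drop the hypothesis of \cite[Theorem 7.9 and Corollary 7.12]{swan} altogether. Suppose, as there, that the model has propositional truncation. An h-proposition \(P\) is \emph{weakly \(\Pi^0_1\)} if there are h-propositions \(R_n\) with terms of \(\prod_n\|R_n+\neg P\|\) and \(P\leftrightarrow\prod_nR_n\).

\begin{cor}
Let \(\Lambda=2^\NN\) and \(\Theta_\alpha=(\forall n.\,\alpha(n)=0)\). Every weakly \(\Pi^0_1\) h-proposition is logically equivalent to a pullback of \(\El\to\Omega_\theta\). Hence cubical sets have a type of all Dedekind reals.
\end{cor}

\begin{proof}
Such a \(P\) is \(\neg\neg\)-stable \cite[Lemma 7.8]{swan}, and so codiscrete. Following Swan, map the truncation into the h-proposition \(\nabla\Gamma(R+\neg P)\). For each point \(y\) and each \(n\), this gives an element of \(R_n(y)+\neg P(y)\). Put \(\alpha_y(n)=0\) exactly when it lies in the left summand. Then \(P(y)\Leftrightarrow\Theta_{\alpha_y}\), so the construction in Theorem~\ref{thm:transfer} applies. Dedekind reals correspond to cocuts, which are weakly \(\Pi^0_1\) \cite[Proposition 5.4 and Lemma 7.7]{swan}. They therefore form a subtype of \(\QQ\to\Omega_\theta\).
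\end{proof}

\begin{exa}
Assemblies over ZFC have a well known generic proof. Let \(\Lambda\) consist of all sets of nonempty subsets of \(\NN\), with trivial realizers. Let \(\Theta_\lambda\) be \(\lambda\), each member being realized by its elements. An assembly is sent to the set of realizer sets of its elements.

So cubical assemblies have a classifier for all codiscrete h-propositions. These include all monic fibrations. They also include \(\nabla_{\Delta Z}S\) for a family \(S\) of merely inhabited sets with no section, which is not equivalent to any monomorphism.
\end{exa}

\section{Decidable equality from a classifier}

A weak classifier gives every h-proposition an endomorphism that factors, on each fibre, through a set of bounded size. We will construct an h-proposition with many points, each held in place by a loop. The loops become degenerate when a given proposition is true. The endomorphism has to move one of the points, and its effect on the corresponding loop will decide the proposition.

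Given \(X\to Y\), let a cube of \(X^+\) over \(y\in Y_n\) be a decidable sieve on \([n]\) containing every vertex, together with a lift to \(X\) of the restriction of \(y\) to this sieve. Thus a lift of \(Z\) to \(X^+\) is a decidable subobject of \(Z\) containing every point, together with a lift of that subobject to \(X\). The maximal sieve gives a map \(X\to X^+\) which is bijective on points.

\begin{lem}\label{lem:plus}
If \(X\to Y\) satisfies \textup{(Tr)} then \(X^+\to Y\) is an h-proposition.
\end{lem}

\begin{proof}
For (Tr), keep the subobject fixed and apply (Tr) for \(X\) to it. For (Ext), let the lift of \(Z\) be given on \(W\subseteq Z\), and the lift of \(Z'\) on \(W'\subseteq Z'\). Let \(W''\) consist of the cubes of \(W\) with no vertex in \(Z'\). This is a decidable subobject, and it is disjoint from \(Z'\) because every cube has a vertex. Hence \(W'\sqcup W''\) is decidable, contains every point of \(Z\), and meets \(Z'\) in \(W'\). The two maps to \(X\) combine to give the required extension.
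\end{proof}

\noindent
We need two facts about sets. The first is a form of Cantor's theorem.

\begin{lem}\label{lem:cantor}
Let \(\theta\) be a generic proof and put \(A=\Lambda^\Theta\). For every \(\lambda\in\Lambda\) and \(k:\Theta_\lambda\to A\) there is \(d\in A\) with \(k(t)\ne d\) for all \(t\).
\end{lem}

\begin{proof}
By genericity there is \(d\) such that \(\Theta_{d(\mu,t)}\Leftrightarrow\neg\sum_{p:\mu=\lambda}\Theta_{k(t)(\mu,t)}\) for all \((\mu,t)\in\Theta\). If \(k(t)=d\), then \(\Theta_{d(\lambda,t)}\) is logically equivalent to its own negation.
\end{proof}

\noindent
The second is a standard property of free modules, which we state without quotients. Let \(L\) be a finite list of elements of a set \(M\). For lists \(w,w'\) in \(M\), write \(w\approx_Lw'\) if they are merely connected by a finite chain of the following moves: permuting the list, inserting or deleting two equal entries, and inserting or deleting an entry of \(L\). We write \(+\) for concatenation and \(0\) for the empty list. Then \(\approx_L\) is a congruence for \(+\), and \(w+w\approx_L0\).

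\begin{lem}\label{lem:parity}
If \(m\in M\) and \(m\approx_L0\), then \(m\) is merely equal to an entry of \(L\).
\end{lem}

\begin{proof}
Given a chain, form a finite graph whose nodes are the positions in its lists and the positions in \(L\). Join each surviving position to its place in the next list. Join the two members of each inserted or deleted pair. Join each inserted or deleted copy of an entry of \(L\) to that entry. Adjacent nodes carry equal elements of \(M\).

We can decide whether the component of the initial position meets \(L\). If it did not, the number of its nodes in each list would have constant parity. But this number is \(1\) for the first list and \(0\) for the last.
\end{proof}

\begin{prop}\label{prop:loops}
Suppose \(\El\to\Omega\) is a weak classifier for all h-propositions. Then \(\theta=\Gamma\El\) is a generic proof. Put \(A=\Lambda^\Theta\). For any set \(M\), element \(e\in M\) and family \((e_c)_{c\in A}\) in \(M\), there are \(c\ne d\) in \(A\) such that
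\[
e_d\ne e\quad\vee\quad e_d=e\quad\vee\quad e_d=e_c.
\]
\end{prop}

\begin{proof}
The first claim follows as in the last paragraph of the proof of Theorem~\ref{thm:transfer}. Write \(\approx\) for \(\approx_{(e)}\) and \(\approx_c\) for \(\approx_{(e,e_c)}\). Let \(Y_n\) be the set of functions \(g:V_n\times V_n\to M\) such that, for all \(u,v,w\),
\[
g(v,v)=e,\qquad g(u,v)+g(v,w)\approx g(u,w).
\]
Let a cube of \(X\) over \(g\) consist of a \emph{label} \(c\in A\) and a list \(x(v)\) in \(M\) for each \(v\in V_n\), such that, for all \(u,v\),
\[
x(u)+x(v)\approx_cg(u,v).
\]
Both are cubical sets by precomposition, and \(Y\) has a single point \(*\).

We check (Tr) for \(X\to Y\). Let \(\gamma\in Y_{n+1}\) and \(r,s:[n]\to I\), and write \(v^r\) for the vertex \((v,rv)\). Given \((c,x)\) over \(\gamma\langle1,r\rangle\), put \(x'(v)=x(v)+\gamma(v^r,v^s)\). Both \(\gamma(u^r,v^r)+\gamma(v^r,v^s)\) and \(\gamma(u^r,u^s)+\gamma(u^s,v^s)\) are equivalent to \(\gamma(u^r,v^s)\). Hence
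\[
x'(u)+x'(v)\approx_c\gamma(u^r,v^r)+\gamma(v^r,v^s)+\gamma(u^r,u^s)\approx\gamma(u^s,v^s).
\]
So \((c,x')\) lies over \(\gamma\langle1,s\rangle\). This operation is natural, since it is defined one vertex at a time.

By Lemma~\ref{lem:plus} there is \(\chi:Y\to\Omega\) with \(X^+\Leftrightarrow\chi^*\El\). The composite
\[
X\to X^+\to\chi^*\El\to X^+
\]
is a decidable subobject \(X'\subseteq X\) containing every point, together with a map \(f:X'\to X\) over \(Y\). On points, \(f\) factors through a map \(\Theta_{\chi(*)}\to X_0\). Compose this map with the label and apply Lemma~\ref{lem:cantor}. We obtain \(d\in A\) which differs from the label of \(f(p)\) for every point \(p\).

Let \(p\) be the point with label \(d\) and empty list, and write \(f(p)=(c,w)\), so \(c\ne d\). Let \(g\in Y_1\) be given by \(g(0,1)=g(1,0)=e_d\). Let \(\ell\) be the edge of \(X\) over \(g\) with label \(d\) and both lists empty. This is an edge of \(X\) because \(e_d\approx_d0\), and both its ends are \(p\).

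If \(e_d=e\) then \(\ell\) is the degenerate edge at \(p\), which lies in \(X'\). So if \(\ell\notin X'\) we have \(e_d\ne e\). If \(\ell\in X'\), then \(f(\ell)\) is an edge over \(g\) with both ends \((c,w)\). Thus \(e_d\approx_cw+w\approx_c0\), and Lemma~\ref{lem:parity} gives \(e_d=e\) or \(e_d=e_c\).
\end{proof}

\noindent
The last step is in the spirit of Diaconescu's theorem \cite{diaconescu}. The part of the conclusion about generic proofs was announced in \cite{swanabstract}.

\begin{thm}\label{thm:necessary}
If the class of all h-propositions has a weak classifier, then there is a generic proof and every set has decidable equality.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:loops} twice. First let \(q\) be a proposition. Take \(M=(q\to1+A)\), with \(e\) constant at the element of \(1\) and \(e_c\) constant at \(c\). If \(e_d\ne e\) then \(\neg\neg q\). In the other two cases we have \(\neg q\). Hence \(\neg q\vee\neg\neg q\).

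Now let \(a,b\) be elements of a set \(Z\). Take \(M=Z^A\) and let \(e\) be constant at \(a\). By the first step we can define
\[
e_c(c')=\begin{cases}b&\text{if }\neg\neg(c'=c),\\ a&\text{if }c'\ne c.\end{cases}
\]
If \(e_d\ne e\) then \(a\ne b\). If \(e_d=e\), or if \(e_d=e_c\) with \(c\ne d\), then evaluating at \(d\) gives \(b=a\).
\end{proof}

\begin{cor}\label{cor:lem}
If the metatheory has effective quotients, a weak classifier for all h-propositions implies excluded middle. In particular there is none in cubical sets over any non-Boolean topos with natural numbers.
\end{cor}

\begin{proof}
Given \(q\), decide whether \([0]=[1]\) in the quotient of \(2\) by \((i=j)\vee q\).
\end{proof}

\begin{cor}
Let \(U\in U'\) be cumulative universes in the metatheory, closed under its type formers. If propositional resizing holds between the corresponding universes of fibrations, then \(2^\NN\) has decidable equality.
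\end{cor}

\begin{proof}
The sets in \(U'\) form a model of the metatheory. In cubical sets over that model, the type of h-propositions in the smaller universe is a weak classifier for all h-propositions.
\end{proof}

\noindent
The conclusion is false under Brouwer's principle and in assemblies. So this one argument gives both of Swan's counterexamples to resizing, including the negative answer to Uemura's question.

\section{Stratifications}

In this section we assume that every set has decidable equality and that every decidable monomorphism is a cofibration.

For \(p:X\to2\), the statement \(\forall x.\,p(x)=1\) is an equation in \(2^X\), and so is decidable. It follows that every formula built from equations using \(\wedge,\to,\neg,\forall\) is decidable. Classical higher order logic without choice is therefore sound, if we read subsets as decidable subsets and \(\exists\) as \(\neg\forall\neg\). We call this \emph{reasoning classically}. We use it only to define decidable subsets and to prove formulas of this kind.

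\begin{defi}
A \emph{stratification} of a cubical set \(Z\) assigns a decidable sieve \(\varphi_z\) on \([n]\) to each \(z\in Z_n\), subject to two conditions.
\begin{enumerate}
\item[(a)] If \(t\notin\varphi_z\) then \(\varphi_{zt}=t^*\varphi_z\).
\item[(b)] Every progressive decidable set of cubes contains all cubes. Here \(R\) is \emph{progressive} if \(z\in R\) whenever \(zt\in R\) for all \(t\in\varphi_z\).
\end{enumerate}
For \(Z\) and \(X\) over \(Y\), a \emph{stratified lift} of \(Z\) to \(X\) is a stratification together with a cube \(x_z\) of \(X\) over the image of each \(z\), such that \(x_{zt}=x_zt\) whenever \(t\notin\varphi_z\).
\end{defi}

\noindent
We think of \(\varphi_z\) as the part of \(z\) lying in lower strata. A stratified lift only has to be natural within each stratum.

\begin{defi}
The category \(\square\) has \emph{finite depth} if there is a function \(N\) with the following property. There is no sequence \(s_0,\dots,s_{N(n)}\) of maps into \([n]\) in which each \(s_{i+1}\) factors through \(s_i\) but \(s_i\) does not factor through \(s_{i+1}\).
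\end{defi}

\begin{exa}
Cartesian cubes, cubes with one connection and Boolean cubes have finite depth, with \(N(n)=2^n\). In each case \(s\) factors through \(s'\) as soon as its image on vertices is contained in that of \(s'\). For cartesian cubes, both conditions say that \(s\) satisfies all equations \(x_i=0\), \(x_i=1\), \(x_i=x_j\) that \(s'\) satisfies. With one connection, the maps are the functions on vertices that preserve binary joins. We choose preimages under \(s'\) for the values of \(s\) at the bottom vertex and at the atoms, and take joins. For Boolean cubes, every function on vertices is a map.
\end{exa}

\begin{lem}\label{lem:glue}
Suppose that \(\square\) has finite depth or that excluded middle holds. If \(Z\) has a stratified lift to an h-proposition \(P\), then \(Z\) lifts to \(P\).
\end{lem}

\begin{proof}
Let \(\sigma\) assign to each cube \(z\) a cube of \(P\) over its image, not necessarily naturally. Define
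\[
(F\sigma)(z)=\ext\bigl(x_z,\varphi_z,(\sigma(zt))_{t\in\varphi_z}\bigr)
\]
if the displayed family is natural in \(t\), and \((F\sigma)(z)=x_z\) otherwise. This case distinction is decidable. We first find \(\sigma\) with \(F\sigma=\sigma\).

Under excluded middle, (b) says that the relation \(zt\prec z\), for \(t\in\varphi_z\), is well founded. We then obtain \(\sigma\) by well founded recursion.

Suppose instead that \(\square\) has finite depth. The set of \(z\) such that \(zt\ne z\) for all \(t\in\varphi_z\) is progressive, so it contains every cube. Consider a chain \(z_{i+1}=z_it_i\) with \(t_i\in\varphi_{z_i}\) and \(z_0\in Z_n\), and put \(s_i=t_0\cdots t_{i-1}\). If \(s_i=s_{i+1}t'\), then \(z_i=z_it_it'\) with \(t_it'\in\varphi_{z_i}\), which we have just excluded. So the chain has fewer than \(N(n)\) steps. Put \(\sigma_0(z)=x_z\) and \(\sigma_{l+1}=F\sigma_l\). By induction on \(l\), if no chain of \(l\) steps starts at \(z\) then \(\sigma_{l'}(z)=\sigma_l(z)\) for all \(l'\ge l\). Hence \(\sigma(z)=\sigma_{N(n)}(z)\), for \(z\in Z_n\), satisfies \(F\sigma=\sigma\).

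It remains to show that \(\sigma\) is natural. By (b), it suffices to show that the set \(R\) of \(z\) with \(\sigma(z)t=\sigma(zt)\) for all \(t\) is progressive. Suppose \(zt\in R\) for all \(t\in\varphi_z\). Then \((\sigma(zt))_{t\in\varphi_z}\) is natural, so \(\sigma(z)\) is given by \(\ext\) and extends this family. This proves the equation for \(t\in\varphi_z\). For \(t\notin\varphi_z\), the three arguments of \(\ext\) at \(zt\) are the restrictions along \(t\) of those at \(z\). The equation then follows from naturality of \(\ext\).
\end{proof}

\noindent
The next construction plays the role of the well founded trees used for truncation in \cite{chm}, but needs no inductive types.

\begin{lem}\label{lem:st}
For every \(X\to Y\) there is \(\St(X)\to Y\) such that lifts of \(Z\) to \(\St(X)\) correspond naturally to stratified lifts of \(Z\) to \(X\). It satisfies \textup{(Ext)}.
\end{lem}

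\begin{proof}
Stratified lifts can be pulled back along any \(f:Z'\to Z\), by setting \(\varphi_{z'}=\varphi_{f(z')}\) and \(x_{z'}=x_{f(z')}\). To check (b), note that if \(R\) is progressive in \(Z'\), then the cubes all of whose preimages lie in \(R\) form a progressive set in \(Z\).

Let \(\St(X)(y)\) be the set of stratified lifts of \(y:\yoneda[n]\to Y\). A lift of \(Z\) to \(\St(X)\) amounts to data \(\varphi_z,x_z\) whose pullback along each cube of \(Z\) is a stratified lift. Such data satisfy (b) on \(Z\): if \(R\) is progressive in \(Z\) and \(z\in Z_n\), then \(\{s\mid zs\in R\}\) is progressive in \(\yoneda[n]\), and so contains the identity. This gives the correspondence.

For (Ext), take stratified lifts \((\varphi,x)\) of \(Z\) and \((\varphi',x')\) of a decidable \(Z'\subseteq Z\). On \(Z'\) use \((\varphi',x')\). For \(z\notin Z'\), use \(x_z\) and the sieve \(\varphi_z\cup\{t\mid zt\in Z'\}\). If \(t\) is outside this sieve, then \(zt\notin Z'\) and \(t\notin\varphi_z\), which gives (a) and \(x_{zt}=x_zt\). A set that is progressive for the new sieves contains \(Z'\), by (b) for \(\varphi'\). It is then progressive for \(\varphi\), and so contains every cube.
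\end{proof}

\noindent
A generic proof lets us divide any cubical set into strata of bounded size. We adapt Zermelo's proof of the well ordering theorem \cite{zermelo}, using the following theorem of classical higher order logic \cite{bourbaki}. If \(f\) is an inflationary map on a complete lattice, then the least subset closed under \(f\) and under joins is well ordered.

\begin{lem}\label{lem:strata}
Suppose there is a generic proof. Then there is a set \(S\) such that every cubical set \(Z\) has a family of subobjects \((Z_b)\) with the following properties.
\begin{enumerate}
\item The set of cubes of each \(Z_b\) comes with an injection into \(S\).
\item For any \(Z\to Y\) and \(X\to Y\), a family of lifts of the \(Z_b\) to \(X\) gives a stratified lift of \(Z\) to \(X\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(|Z|\) be the set of all cubes of \(Z\), and let \(b\) range over decidable subobjects of \(Z\). Genericity gives \(\lambda(b)\in\Lambda\) and maps
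\[
h_b:|Z|\setminus b\to\Theta_{\lambda(b)},\qquad k_b:\Theta_{\lambda(b)}\to|Z|\setminus b.
\]
We now reason classically. Let \(Z_b\) be the subobject generated by the image of \(k_b\). Put \(S=2^{\Theta\times\operatorname{Mor}(\square)}\), and send \(z\in Z_b\) to \(\{(t,s)\mid t\in\Theta_{\lambda(b)},\ z=k_b(t)s\}\). These sets are nonempty, and are disjoint for distinct \(z\). This proves (1).

Let \(\mathcal T\) be the least set of subobjects closed under unions and under \(b\mapsto b\cup Z_b\). It is well ordered by inclusion. For a cube \(z\), let \(\rho(z)\) be the union of the members of \(\mathcal T\) that do not contain \(z\). Then \(b=\rho(z)\) is the largest such member. Since \(b\cup Z_b\) contains \(k_bh_b(z)\), it is strictly larger than \(b\), and so \(z\in Z_{\rho(z)}\).

A subobject that omits \(zt\) omits \(z\), so \(\rho(zt)\subseteq\rho(z)\). Hence the sets \(\varphi_z=\{t\mid\rho(zt)\ne\rho(z)\}\) are sieves satisfying (a), and (b) follows by induction on \(\rho(z)\). Given lifts \(\sigma_b\) of the \(Z_b\), put \(x_z=\sigma_{\rho(z)}(z)\).
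\end{proof}

\section{A classifier for all h-propositions}

Say \(X\to Y\) is \emph{\(B\)-bounded} if its fibres come with injections into a set \(B\). Given a generic proof, define
\[
E_u=\{b\in B\mid\|\Theta_{u(b)}\|\}\qquad(u\in\Lambda^B).
\]
By genericity, any family of sets with injections into \(B\) is isomorphic to a reindexing of \(E\). We first classify bounded h-propositions, using \(E\) in place of a universe in the Hofmann--Streicher construction \cite{hs} and the gluing construction of \cite{cchm,op}.

\begin{lem}\label{lem:bounded}
Suppose there is a generic proof and every decidable monomorphism is a cofibration. Let \(B=(B_0+1)^\NN\) for a set \(B_0\). Then the \(B\)-bounded h-propositions have a classifier.
\end{lem}

\begin{proof}
A \emph{coded h-proposition} over \(Z\) consists of a code \(u_z\in\Lambda^B\) for each cube \(z\), restriction maps making the \(E_{u_z}\) the fibres of a map into \(Z\), and natural operations \(\tr\) and \(\ext\) for this map. Let \(\Omega_n\) be the set of coded h-propositions over \(\yoneda[n]\).

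Each input to \(\ext\) lies over a single cube of \(Z\). So does each input to \(\tr\), because \((Z^\II)_n=Z_{n+1}\). It follows that maps \(Z\to\Omega\) correspond to coded h-propositions over \(Z\). The identity map gives \(\El\to\Omega\), which is a weak classifier by Lemma~\ref{lem:hprop}.

To check (U), take coded h-propositions \(P\) over \(Z\) and \(P'\) over \(Z'\), with maps \(f:P'\to P\) and \(g:P\to P'\) over \(Z'\). Let a cube of \(G\) over \(z\) be a pair \((p,p')\), where \(p\in P(z)\) and \(p'\) is a partial element of \(P'\) on the sieve \(\{t\mid zt\in Z'\}\), such that \(fp'=p\) on that sieve. Over \(Z'\) we have \(G\cong P'\). Since \(\square\) is countable, the sieves are decidable and \(B\) is pointed, the fibres of \(G\) inject into \(B^\NN\cong B\).

Suppose that \(W\to Z\) lifts to \(P\), and that \((p,p')\) lifts a decidable \(W'\subseteq W\) to \(G\). Let \(W''\subseteq W\) be the preimage of \(Z'\). It lifts to \(P'\) by \(g\), so (Ext) for \(P'\) extends \(p'\) from \(W'\cap W''\) to \(W''\). Then (Ext) for \(P\) extends \([p,fp']\) from \(W'\cup W''\) to \(W\). We have extended \((p,p')\) to \(W\), which proves (Ext) for \(G\). Taking \(W=P\) and \(W'\) empty gives \(G\Leftrightarrow P\), so \(G\) also satisfies (Tr).

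Finally, the coding of \(G\) must agree with that of \(P'\) over \(Z'\). Use the given codes on \(Z'\), and codes obtained from boundedness elsewhere. Each of \(\tr\) and \(\ext\) is a lift to \(G\) of a cubical set of inputs. The inputs lying over a cube of \(Z'\) form a decidable subobject, on which \(P'\) prescribes a lift. By (Ext) for \(G\), that lift extends to all inputs.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that every decidable monomorphism is a cofibration, and that either \(\square\) has finite depth or the metatheory has effective quotients. The following are equivalent.
\begin{enumerate}
\item The class of all h-propositions has a classifier.
\item The class of all h-propositions has a weak classifier.
\item There is a generic proof and every set has decidable equality.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:necessary} we only need to show that (3) implies (1). With effective quotients, (3) gives excluded middle as in Corollary~\ref{cor:lem}. So Lemma~\ref{lem:glue} applies in both cases.

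We first choose a bound. Take \(S\) as in Lemma~\ref{lem:strata}. Let \((C_k)_{k\in K}\) be the family of all cubical sets given by a sequence of codes \(u_n\in\Lambda^S\) and restriction maps between the \(E_{u_n}\). Any cubical set whose cubes come with an injection into \(S\) has a specified isomorphism with some \(C_k\). Put \(J_k=\sum_{l\in K}\operatorname{Hom}(C_l,C_k)\). For \(\mu:J_k\to\Lambda\), define
\[
D_{k,\mu}=\coprod_{(l,g)\in J_k}\ \coprod_{t\in\Theta_{\mu(l,g)}}C_l,
\]
with the map to \(C_k\) given by \(g\) on each summand. Let \(B_0\) be the disjoint union, over all \(k\) and \(\mu\), of the sets of cubes of \(\St(D_{k,\mu})\). Let \(B\) and \(\El\to\Omega\) be as in Lemma~\ref{lem:bounded}. We show that every h-proposition \(P\to Y\) is logically equivalent to a pullback of \(\El\).

Suppose first that \(Y=C_k\). Apply Lemma~\ref{lem:strata} to the cubical set \(P\). Each \(P_b\) is isomorphic to some \(C_l\) and maps to \(C_k\), and so determines an element \(j(b)\in J_k\). By genericity there is \(\mu\) with
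\[
\Theta_{\mu(j)}\Leftrightarrow\{b\mid j(b)=j\}\qquad(j\in J_k).
\]
Write \(D=D_{k,\mu}\). The maps from left to right give a lift of \(D\) to \(P\). The maps from right to left give a lift of each \(P_b\) to \(D\). Hence \(P\) has a stratified lift to \(D\), that is, a map \(P\to\St(D)\) over \(Y\).

In the other direction, the identity on \(\St(D)\) is a stratified lift of \(\St(D)\) to \(D\), and so gives one to \(P\). By Lemma~\ref{lem:glue} there is a map \(\St(D)\to P\) over \(Y\). Thus \(\St(D)\Leftrightarrow P\). In particular \(\St(D)\) satisfies (Tr), and it satisfies (Ext) by Lemma~\ref{lem:st}. It is therefore a \(B\)-bounded h-proposition, and so \(P\) is logically equivalent to a pullback of \(\El\).

Now let \(Y\) be arbitrary, and consider the fibration over \(Y\) given by
\[
Q(y)=\sum_{a:\Omega}\bigl(\El\,a\leftrightarrow P(y)\bigr).
\]
Since \(\El\) is univalent, \(Q\) is an h-proposition. Apply Lemma~\ref{lem:strata} to \(Y\). The first case, carried out with \(b\) as a parameter, gives a lift of each \(Y_b\) to \(Q\). Hence \(Y\) has a stratified lift to \(Q\), and by Lemma~\ref{lem:glue} \(Q\) has a section. This is a map \(\chi:Y\to\Omega\) with \(\chi^*\El\Leftrightarrow P\).
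\end{proof}

\begin{rem}
The classifier is built from the generic proof using only the type formers of the metatheory. It therefore lies in any universe that contains the generic proof and is closed under them. Every h-proposition can then be resized to that universe.
\end{rem}

\begin{exa}
Decidable equality cannot be replaced by excluded middle in Theorem~\ref{thm:main}. Over ZFC, take as metatheory the quasitopos of pairs of sets \((X'\subseteq X)\), with functions that preserve the subset. Equality is decided by the evident map to \((2\subseteq2)\). The pairs \((\emptyset\subseteq\emptyset)\), \((\emptyset\subseteq1)\) and \((1\subseteq1)\), indexed by \((3\subseteq3)\), form a generic proof, since by choice every map has a section over its image.

So cartesian cubical sets over this metatheory have a classifier for all h-propositions. However, \((\emptyset\subseteq1)\to(1\subseteq1)\) is both monic and epic without being invertible. Hence excluded middle fails, and the metatheory has no subobject classifier of its own.
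\end{exa}

\section{Conclusion}

An h-proposition in cubical sets carries information both in its points and in its higher cubes. For codiscrete h-propositions, including the \(\neg\neg\)-stable ones, the points determine everything. A generic family in the metatheory is then exactly what is needed for a classifier. In general the higher cubes also matter, because it can be undecidable whether a cube is degenerate. We showed that a classifier for all h-propositions rules this out, and that once it is ruled out a generic proof is enough.

Theorems~\ref{thm:transfer} and~\ref{thm:necessary} hold for all the models described in Section 2. The converse in Theorem~\ref{thm:main} has two limits. We make no claim for smaller classes of cofibrations, such as the face lattice of \cite{cchm}. We also do not know whether it holds for cube categories without finite depth over a metatheory without quotients. That hypothesis is used only for the recursion in Lemma~\ref{lem:glue}.

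\end{document}
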